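\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf A short proof of global regularity for the}
\smallskip
\centerline{\Large\bf critical 2D fractional Boussinesq equations}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}~~%
We study the two-dimensional Boussinesq equations with velocity dissipation $\Lambda^\alpha u$ and thermal diffusion $\Lambda^\beta\theta$. Li, Wu, Xu and Ye recently used a quadratic normal form to prove large-data global regularity on the critical line $\alpha+\beta=1$ for $\alpha>\frac{\sqrt{57}-5}{4}\approx0.637$. We give a short proof of their theorem, which also covers the larger range $\sqrt{13}-3<\alpha<1$, $1-\alpha\le\beta<1$, where $\sqrt{13}-3\approx0.606$. The buoyancy is treated as a bounded external force, and the vorticity is cut at a dissipation wavenumber. A maximum principle controls the frequencies above the cut, and a single $L^m$ estimate controls those below it. Together they bound the wavenumber itself. The argument uses no corrected vorticity, multilinear multiplier, fractional chain rule or nonlocal Schauder theory.

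\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76D03.

\vskip .3in
\section{Introduction}

This paper concerns the two-dimensional (2D) Boussinesq system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\Lambda^\alpha u+\nabla p=\theta e_2,\\
\partial_t\theta+(u\cdot\nabla)\theta+\Lambda^\beta\theta=0,\\
\nabla\cdot u=0,\\
u(x,0)=u_0(x),\quad\theta(x,0)=\theta_0(x),
\end{cases}
\qquad x\in\RR^2,\quad t>0,
\end{equation}
for a velocity $u$, a pressure $p$ and a temperature $\theta$. Here $e_2=(0,1)$, and $\Lambda^\sigma$ is the Fourier multiplier with symbol $|\xi|^\sigma$. Unless stated otherwise, $0<\alpha,\beta<1$.

Systems of this kind describe buoyancy-driven motion in the atmosphere and the ocean \cite{MB,Pedlosky}. Their analytic difficulty is visible in the equation for the vorticity $\omega=\curl u=\partial_1u_2-\partial_2u_1$,
\begin{equation}\label{eq:vorticity}
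\partial_t\omega+u\cdot\nabla\omega+\Lambda^\alpha\omega=\partial_1\theta .
\end{equation}
The temperature stays bounded, but it enters \eqref{eq:vorticity} with one derivative. Balancing $\Lambda^\alpha\omega$ against $\partial_1\theta$ suggests that $u$ belongs to $C^\alpha$. The scale-invariant class of drifts for the temperature equation is $C^{1-\beta}$. The two classes coincide on the \emph{critical line} $\alpha+\beta=1$.

\subsection{Historical context}
With a full Laplacian in only one of the equations, global regularity is due to Chae \cite{Chae} and Hou and Li \cite{HL}. Hmidi, Keraani and Rousset \cite{HKRNS,HKREuler} settled the two endpoints of the critical line. They removed $\partial_1\theta$ from \eqref{eq:vorticity} by correcting $\omega$ with a singular integral of $\theta$, at the price of a commutator.

In the subcritical regime $\alpha+\beta>1$ we mention Miao and Xue \cite{MX} and Constantin and Vicol \cite{CV}. Stefanov, Wu, Xu and Ye \cite{SWXY} covered the whole subcritical range with $\alpha>\frac23$, and in \cite{SWXY2026} they treated $\alpha\le\frac23$ under stronger lower bounds on $\beta$.

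Inside the critical line, progress has come from the corrected vorticity $\omega-\partial_1\Lambda^{-\alpha}\theta$ and its refinements. Jiu, Miao, Wu and Zhang \cite{JMWZ} reached $\alpha>0.9132\ldots$, Stefanov and Wu \cite{SW} reached $\alpha>0.7981\ldots$, and Wu, Xu, Xue and Ye \cite{WXXY} reached $\alpha>\frac{10}{13}$. The range $\alpha>\frac23$ is the subject of Hadadifard and Stefanov \cite{HS}, who add a second linear correction, and of \cite{SWXY}, where $\norm{\theta_0}{L^\infty}$ is assumed small. The work closest to ours is that of Li, Wu, Xu and Ye \cite{LWXY}, who proved global regularity for all $H^s$ data, $s>2$, when
\[
\alpha+\beta=1,\qquad \alpha>\frac{\sqrt{57}-5}{4}=0.6374\ldots .
\]
They subtract a further, bilinear correction from the vorticity and then estimate the resulting resonant, cubic and quartic terms. Their proof separates the cases $\alpha<\frac23$ and $\frac23\le\alpha\le\frac{10}{13}$, and relies on \cite{WXXY} for $\alpha>\frac{10}{13}$.

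\subsection{Main result and method}
We prove the following theorem by one argument for all admissible exponents. Since $\sqrt{13}-3=0.6055\ldots$, it contains \cite[Theorem 1.1]{LWXY}. The endpoint $(\alpha,\beta)=(1,0)$ of \cite{HKRNS} is recovered in Remark~\ref{rem:endpoint}.

\begin{theorem}\label{thm:main}
Assume that
\[
\sqrt{13}-3<\alpha<1,\qquad 1-\alpha\le\beta<1 .
\]
Let $s>2$ and $u_0,\theta_0\in H^s(\RR^2)$ with $\nabla\cdot u_0=0$. Then \eqref{eq:system} has a unique global solution satisfying, for every $T>0$,
\begin{align*}
u&\in C([0,T];H^s(\RR^2))\cap L^2([0,T];H^{s+\frac\alpha2}(\RR^2)),\\
\theta&\in C([0,T];H^s(\RR^2))\cap L^2([0,T];H^{s+\frac\beta2}(\RR^2)).
\end{align*}
\end{theorem}

Instead of cancelling $\partial_1\theta$, we filter the equation. The main estimate, a $C^\alpha$ bound for $u$, uses nothing about $\theta$ except its $L^2$ and $L^\infty$ norms. Here is an outline, with arbitrarily small losses in the exponents ignored.

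\smallskip
\textbf{1. The dissipation wavenumber.} Let $N$ be the frequency above which viscosity dominates the velocity gradient. By this choice, the gradient of the velocity filtered at frequency $N$ has size $N^\alpha$.

\textbf{2. High frequencies.} Above $N$, a maximum principle for dyadic blocks shows that $u$ has $C^\alpha$ regularity, with a constant independent of $N$. Consequently the high frequencies exert only a bounded force on the low ones.

\textbf{3. Low frequencies.} The filtered vorticity $g$ thus solves a drift--diffusion equation forced by the curl of a bounded field. For even $m$, the function $g^{m/2}$ is band-limited, so Bernstein's inequality moves this curl onto the dissipation at the cost $N^{1-\frac\alpha2}$. The kinetic energy makes the dissipation superlinear in $g$. For large $m$ the outcome is
\[
\norm{g}{L^m}^{2+\frac\alpha2}\lesssim N^{2-\alpha}.
\]
Comparison with Step 1 bounds $N$ whenever $\alpha(2+\frac\alpha2)>2-\alpha$, that is, $\alpha>\sqrt{13}-3$.

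\textbf{4. The H\"older bootstrap.} Once $N$ is bounded, Step 2 says that $u$ is $\alpha$ derivatives smoother than $\theta$. Alternating this with a two-point maximum principle for $\theta$ gives $\nabla u\in L^\infty$.

\smallskip
We close with two remarks.

\begin{remark}[Sources of the ideas]
The dissipation wavenumber was introduced by Cheskidov and Shvydkoy \cite{CS}. It was used to obtain conditional regularity criteria for the quasi-geostrophic equation by Dai \cite{Dai} and for the 3D Boussinesq system by Zaya \cite{Zaya}. Lemma~\ref{lem:stress} is a variant of the commutator estimate of Constantin, E and Titi \cite{CET}. Lemma~\ref{lem:pointwise} and the bound \eqref{eq:superlinear} are forms of the nonlinear lower bounds of Constantin and Vicol \cite{CV}. The maximum principle for dyadic blocks is due to Wang and Zhang \cite{WZ}, and the iteration in Proposition~\ref{prop:high} is in the spirit of Constantin and Wu \cite{CW}. The order of the bootstrap in Step 4 is taken from \cite{LWXY}. We replace the theorems of Silvestre \cite{Sil1,Sil2} used there by Lemma~\ref{lem:holder}, whose proof adapts the methods of \cite{KNV,CTV}. The contribution of this paper is the combination of Steps 2 and 3, which bounds the dissipation wavenumber unconditionally. All the lemmas just named are proved below.
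\end{remark}

\begin{remark}[The threshold]
The condition $\alpha>\sqrt{13}-3$ is equivalent to $\frac{4-2\alpha}{4+\alpha}<\alpha$. The same fraction appears in \cite{SWXY2026}, where it is a lower bound for $\beta$ in a subcritical result. We do not claim that the threshold is sharp.
\end{remark}

Section~\ref{sec:prelim} collects notation and basic bounds. Section~\ref{sec:filter} introduces the filtered vorticity and the dissipation wavenumber. Sections~\ref{sec:high} and~\ref{sec:low} treat the high and the low frequencies, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Appendix~\ref{app:holder} contains the proof of Lemma~\ref{lem:holder}.

\vskip .3in
\section{Preliminaries}\label{sec:prelim}

We write $[f]_\mu=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\mu$, and we call the support of $\widehat f$ the spectrum of $f$. Fix a radial function $\chi\in C_c^\infty(\RR^2)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\phi$ be its inverse Fourier transform. For $j\in\ZZ$ set
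\[
\phi_j(z)=2^{2j}\phi(2^jz),\qquad S_jf=\phi_j*f,\qquad \Delta_j=S_{j+1}-S_j .
\]
The spectrum of $S_jf$ lies in $\{|\xi|\le2^{j+1}\}$, and that of $\Delta_jf$ lies in $\{2^j\le|\xi|\le2^{j+2}\}$. In particular $S_{j-1}\Delta_j=0$.

We use the following standard facts; see \cite[Chapter 2]{BCD} and \cite{MB}. The operators $S_j$ are uniformly bounded on every $L^p$. If $f$ has spectrum in $\{|\xi|\le R\}$, then Bernstein's inequality gives
\[
\norm{\nabla^kf}{L^q}\le CR^{k+\frac2p-\frac2q}\norm{f}{L^p},\qquad 1\le p\le q\le\infty .
\]
For divergence-free $v\in H^s$ and $2\le m<\infty$, the Biot--Savart law gives
\begin{equation}\label{eq:BS}
\norm{\Delta_jv}{L^\infty}\le C2^{-j}\norm{\Delta_j\curl v}{L^\infty},\qquad
\norm{\nabla v}{L^m}\le C\norm{\curl v}{L^m}.
\end{equation}
For $0<\sigma<1$ one has $\norm{\Delta_jf}{L^\infty}\le C2^{-\sigma j}[f]_\sigma$. Conversely, the quantity $\norm{f}{L^2}+\sup_{j\ge0}2^{\sigma j}\norm{\Delta_jf}{L^\infty}$ controls $[f]_\sigma$ if $0<\sigma<1$, and it controls $\norm{\nabla f}{L^\infty}$ if $\sigma>1$.

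\subsection{Local theory and basic bounds}
The classical energy method \cite{ChaeNam,MB}, in which the dissipative terms have a favorable sign, provides a unique solution on a maximal interval $[0,T^*)$. It belongs to the class in Theorem~\ref{thm:main} for every $T<T^*$. By the Kato--Ponce inequality \cite{KP}, its $H^s$ norm stays bounded, and the solution continues, as long as $\norm{\nabla u}{L^\infty}+\norm{\nabla\theta}{L^\infty}$ is integrable in time. The $L^p$ maximum principle \cite{CC}, applied to $\theta$ and to $\nabla\theta$, and the energy estimate for $u$ give
\begin{gather}
\norm{\theta(t)}{L^p}\le\norm{\theta_0}{L^p}\quad(2\le p\le\infty),\qquad
\norm{u(t)}{L^2}\le\norm{u_0}{L^2}+t\norm{\theta_0}{L^2},\label{eq:basic}\\
\norm{\nabla\theta(t)}{L^\infty}\le C\norm{\nabla\theta_0}{L^\infty}\exp\Big(C\int_0^t\norm{\nabla u(\tau)}{L^\infty}\,d\tau\Big).\nonumber
\end{gather}
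To prove Theorem~\ref{thm:main}, it is therefore enough to assume $T^*<\infty$ and show that
\begin{equation}\label{eq:goal}
\sup_{0\le t<T^*}\norm{\nabla u(t)}{L^\infty}<\infty ,
\end{equation}
since this contradicts the maximality of $T^*$.

From now on $T^*<\infty$ and $0<T<T^*$, and we write
\[
\norm{f}{T}=\sup_{0\le t\le T}\norm{f(t)}{L^\infty}.
\]
Constants $C$ may depend on the fixed exponents, on $\chi$, on the data and on $T^*$. \emph{They never depend on $T$ or on a frequency index.} Since $s>2$, the equations give $u,\theta\in C^1([0,T];H^{s-1})$. Hence $u$ and $\theta$ are $C^1$ in $(x,t)$, have bounded gradients, and tend to zero as $|x|\to\infty$ uniformly on $[0,T]$. The pointwise arguments below thus apply directly to the $H^s$ solution.

\subsection{A pointwise lower bound}
For $0<\sigma<1$ and bounded Lipschitz $f$,
\begin{equation}\label{eq:kernel}
\Lambda^\sigma f(x)=c_\sigma\int_{\RR^2}\frac{f(x)-f(x-z)}{|z|^{2+\sigma}}\,dz,\qquad c_\sigma>0 .
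\end{equation}
Since $\phi$ is a Schwartz function with integral one, we also have
\begin{equation}\label{eq:mollifier}
f(x)-S_jf(x)=\int_{\RR^2}\phi_j(z)\big(f(x)-f(x-z)\big)\,dz,\qquad
|\phi_j(z)|\le\frac{C2^{-\sigma j}}{|z|^{2+\sigma}} .
\end{equation}

\begin{lemma}\label{lem:pointwise}
If a bounded Lipschitz function $f$ attains its maximum at $x$, then
\[
f(x)-S_jf(x)\le C2^{-\sigma j}\Lambda^\sigma f(x)\qquad\text{for all }j\in\ZZ,
\]
where $C$ depends only on $\sigma$ and $\chi$.
\end{lemma}

\begin{proof}
All the increments $f(x)-f(x-z)$ are nonnegative, so \eqref{eq:mollifier} and \eqref{eq:kernel} give the claim.
\end{proof}

\vskip .3in
\section{The filtered vorticity}\label{sec:filter}

Set $u_j=S_ju$ and $\omega_j=S_j\omega$. Define the Reynolds stress $r_j$ and the effective force $F_j$ by
\[
r_j=S_j(u\otimes u)-u_j\otimes u_j,\qquad F_j=(S_j\theta)e_2-\dv r_j .
\]
The spectrum of $r_j$ lies in $\{|\xi|\le2^{j+2}\}$. Applying $S_j$ to the velocity equation gives
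\[
\partial_tu_j+u_j\cdot\nabla u_j+\Lambda^\alpha u_j+\nabla S_jp=F_j ,
\]
and taking the curl gives
\begin{equation}\label{eq:filtered}
\partial_t\omega_j+u_j\cdot\nabla\omega_j+\Lambda^\alpha\omega_j=\curl F_j .
\end{equation}
The difference of two consecutive equations \eqref{eq:filtered} is
\begin{equation}\label{eq:block}
(\partial_t+u_{j+1}\cdot\nabla+\Lambda^\alpha)\Delta_j\omega
=\partial_1\Delta_j\theta-\curl\dv(r_{j+1}-r_j)-\Delta_ju\cdot\nabla\omega_j .
\end{equation}
Note that $\omega_j\in C^1([0,T];H^k)$ for every $k$.

We next fix the parameters. Put $\kappa=\frac{4-2\alpha}{4+\alpha}$. The hypothesis $\alpha>\sqrt{13}-3$ means that $\alpha^2+6\alpha-4>0$, or $\kappa<\alpha$. We may therefore choose a number $\gamma$ and an even integer $m\ge4$ with
\begin{equation}\label{eq:parameters}
\kappa+\frac6m<\gamma<\alpha .
\end{equation}
Let $J=J(T)$ be the least nonnegative integer such that
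\begin{equation}\label{eq:J}
\norm{\nabla u_j}{T}\le2^{\gamma j}\qquad\text{for all }j\ge J .
\end{equation}
It exists because $\norm{\nabla u}{T}<\infty$. We call $2^J$ the \emph{dissipation wavenumber}, and our main task is to bound it independently of $T$.

The high frequencies will be measured by the nonincreasing sequence
\[
a_j=\sum_{k\ge j}\norm{\Delta_ku}{T},\qquad\text{which satisfies}\qquad \norm{u-u_j}{T}\le a_j .
\]
By \eqref{eq:BS} and \eqref{eq:J}, we have $\norm{\Delta_ku}{T}\le C2^{-(1-\gamma)k}$ for $k\ge J$. Hence
\begin{equation}\label{eq:start}
a_j\le C2^{-(1-\gamma)j}\qquad\text{for }j\ge J .
\end{equation}

\vskip .3in
\section{Commutator and high-frequency estimates}\label{sec:high}

\subsection{The Reynolds stress}
Only one commutator estimate is needed. Its point is that every term of $r_j$ contains a high-frequency factor.

\begin{lemma}[Stress estimate]\label{lem:stress}
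For $j\ge J+2$,
\[
\norm{r_j}{T}\le C2^{-(1-\gamma)j}a_{j-2}.
\]
\end{lemma}

\begin{proof}
Write $u=U+w$ with $U=u_{j-2}$. Both $U$ and $U\otimes U$ have spectrum in $\{|\xi|\le2^j\}$, where the symbol of $S_j$ equals one. The terms quadratic in $U$ therefore cancel, and
\[
r_j=P+P^{\mathsf T}+S_j(w\otimes w)-S_jw\otimes S_jw,\qquad P=S_j(U\otimes w)-U\otimes S_jw .
\]
Since
\[
P(x)=\int_{\RR^2}\phi_j(z)\big(U(x-z)-U(x)\big)\otimes w(x-z)\,dz,
\]
we obtain $\norm{r_j}{T}\le C\big(2^{-j}\norm{\nabla U}{T}+\norm{w}{T}\big)\norm{w}{T}$. Now $\norm{w}{T}\le a_{j-2}$, and the bracket is at most $C2^{-(1-\gamma)j}$ by \eqref{eq:J} and \eqref{eq:start}.
\end{proof}

\subsection{Regularity above the dissipation wavenumber}

\begin{proposition}[High-frequency estimate]\label{prop:high}
Let $0\le\mu\le s-1-\alpha$, and suppose that $\norm{\Delta_j\theta}{T}\le B2^{-\mu j}$ for all $j\ge0$. Then
\[
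a_j\le C(1+B)2^{-(\alpha+\mu)j}\qquad\text{for }j\ge J+j_0 ,
\]
where the integer $j_0\ge0$ depends only on $\alpha,\gamma,\mu$, and $C$ is independent of $J$ and $B$.
\end{proposition}

\begin{proof}
Let $j\ge J+2$. Put $f=\Delta_j\omega$, and let $R$ denote the right-hand side of \eqref{eq:block}. Bernstein's inequality, Lemma~\ref{lem:stress} and \eqref{eq:J} give
\[
\norm{R}{T}\le C2^j\big(B2^{-\mu j}+2^{\gamma j}a_{j-2}\big).
\]
The function $|f|$ attains its maximum over $\RR^2\times[0,T]$ at some point $(x,t)$. Changing the signs of $f$ and $R$ if necessary, we may assume $f(x,t)=\norm{f}{T}$.

If $t=0$, then $\norm{f}{T}\le C2^{(2-s)j}\norm{u_0}{H^s}$ by Bernstein's inequality. If $t>0$, then $\partial_tf\ge0$ and $\nabla f=0$ at $(x,t)$, so \eqref{eq:block} gives $\Lambda^\alpha f(x,t)\le\norm{R}{T}$. Since $S_{j-1}f=0$, Lemma~\ref{lem:pointwise} then gives $\norm{f}{T}\le C2^{-\alpha j}\norm{R}{T}$. In both cases, \eqref{eq:BS} and $\alpha+\mu\le s-1$ yield
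\begin{equation}\label{eq:recursion}
\norm{\Delta_ju}{T}\le C(1+B)2^{-(\alpha+\mu)j}+C2^{-(\alpha-\gamma)j}a_{j-2},\qquad j\ge J+2 .
\end{equation}

Set $\sigma_0=1-\gamma$ and $\sigma_{i+1}=\min\{\alpha+\mu,\ \sigma_i+\alpha-\gamma\}$. We claim that
\[
a_j\le C_i(1+B)2^{-\sigma_ij}\qquad\text{for }j\ge J+2i .
\]
The case $i=0$ is \eqref{eq:start}. If the claim holds for $i$, then \eqref{eq:recursion} gives $\norm{\Delta_ju}{T}\le C(1+B)2^{-\sigma_{i+1}j}$ for $j\ge J+2i+2$. Summing this geometric series proves the claim for $i+1$. Since $\gamma<\alpha$, we have $\sigma_i=\alpha+\mu$ for some $i$ depending only on $\alpha,\gamma,\mu$. Take $j_0=2i$.
\end{proof}

\vskip .3in
\section{$L^m$ estimates for the filtered vorticity}\label{sec:low}

\subsection{Coercivity}
Recall that $m$ is even. For a real function $g$ belonging to every $H^k$, set
\[
D(g)=\int_{\RR^2}g^{m-1}\Lambda^\alpha g\,dx .
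\]
The first inequality below is the familiar one of Stroock--Varopoulos type; see \cite{CC,Ju}.

\begin{lemma}\label{lem:coercive}
For every $j\in\ZZ$,
\[
\norm{\Lambda^{\frac\alpha2}(g^{\frac m2})}{L^2}^2\le CD(g),\qquad
\norm{g-S_jg}{L^m}^m\le C2^{-\alpha j}D(g).
\]
\end{lemma}

\begin{proof}
For real $a,b$ we have
\[
(a-b)(a^{m-1}-b^{m-1})=(m-1)(a-b)^2\int_0^1\big(b+\tau(a-b)\big)^{m-2}d\tau .
\]
The integral is continuous in $(a,b)$, homogeneous of degree $m-2$, and positive away from the origin. It is thus comparable to $(|a|+|b|)^{m-2}$, and so
\[
(a^{\frac m2}-b^{\frac m2})^2+|a-b|^m\le C(a-b)(a^{m-1}-b^{m-1}).
\]
Take $a=g(x)$ and $b=g(x-z)$, and integrate against $|z|^{-2-\alpha}\,dx\,dz$. By the symmetrized form of \eqref{eq:kernel},
\[
\norm{\Lambda^{\frac\alpha2}(g^{\frac m2})}{L^2}^2+\iint\frac{|g(x)-g(x-z)|^m}{|z|^{2+\alpha}}\,dx\,dz\le CD(g).
\]
Finally, \eqref{eq:mollifier} and H\"older's inequality with respect to $|\phi_j(z)|\,dz$ bound $\norm{g-S_jg}{L^m}^m$ by $C2^{-\alpha j}$ times the double integral.
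\end{proof}

\subsection{The filtered-vorticity energy inequality}

\begin{proposition}[Low-frequency estimate]\label{prop:low}
For every $n\ge0$,
\[
\sup_{0\le t\le T}\norm{\omega_n(t)}{L^m}\le C+C2^{\kappa n}\sup_{0\le t\le T}\norm{F_n(t)}{L^m}^{\frac4{4+\alpha}} .
\]
\end{proposition}

\begin{proof}
Choose a time $t\in[0,T]$ at which $\norm{\omega_n(t)}{L^m}$ is largest, and write
\[
g=\omega_n(t),\qquad Y=\norm{g}{L^m},\qquad F=F_n(t).
\]
Since $S_jg=\curl S_jS_nu(t)$, Bernstein's inequality and \eqref{eq:basic} give a constant $K\ge1$, independent of $n$ and $T$, such that
\[
\norm{S_jg}{L^m}\le K4^j\qquad\text{for all }j\ge0 .
\]
If $t=0$, then $Y\le C\norm{\omega_0}{L^m}$, where $\omega_0$ here denotes the initial vorticity $\curl u(\cdot,0)\in L^2\cap L^\infty$. We may therefore assume that $t>0$ and $Y\ge2K$.

\medskip\noindent\emph{Lower bound for the dissipation.}
Let $j\ge0$ be the largest integer with $K4^j\le\frac Y2$. Then $\norm{g-S_jg}{L^m}\ge\frac Y2$ and $2^{-j}\le CY^{-\frac12}$. The second inequality of Lemma~\ref{lem:coercive} gives
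\begin{equation}\label{eq:superlinear}
Y^{m+\frac\alpha2}\le CD(g).
\end{equation}

\noindent\emph{Upper bound for the dissipation.}
Multiply \eqref{eq:filtered}, with index $n$, by $\omega_n^{m-1}$ and integrate in space. The transport term vanishes, and the derivative of $\norm{\omega_n}{L^m}^m$ is nonnegative at time $t$. With $h=g^{\frac m2}$ we obtain
\[
D(g)\le\int g^{m-1}\curl F\,dx\le2\int|F|\,|g|^{\frac m2-1}|\nabla h|\,dx
\le2\norm{F}{L^m}Y^{\frac m2-1}\norm{\nabla h}{L^2}.
\]
Because $\frac m2$ is an integer, the spectrum of $h$ lies in $\{|\xi|\le m2^n\}$. Plancherel's theorem and the first inequality of Lemma~\ref{lem:coercive} give
\[
\norm{\nabla h}{L^2}\le(m2^n)^{1-\frac\alpha2}\norm{\Lambda^{\frac\alpha2}h}{L^2}\le C2^{(1-\frac\alpha2)n}D(g)^{\frac12}.
\]
Consequently
\begin{equation}\label{eq:upper}
D(g)\le C2^{(2-\alpha)n}\norm{F}{L^m}^2Y^{m-2}.
\end{equation}

Together, \eqref{eq:superlinear} and \eqref{eq:upper} give $Y^{2+\frac\alpha2}\le C2^{(2-\alpha)n}\norm{F}{L^m}^2$. Raising this to the power $\frac2{4+\alpha}$ finishes the proof.
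\end{proof}

\subsection{The bound on the dissipation wavenumber}

\begin{proposition}\label{prop:J}
The index $J(T)$ is bounded independently of $T<T^*$. Moreover, if $0\le\mu\le s-1-\alpha$, then
\begin{equation}\label{eq:gain}
\sup_{j\ge0}2^{(\alpha+\mu)j}\norm{\Delta_ju}{T}\le C\Big(1+\sup_{j\ge0}2^{\mu j}\norm{\Delta_j\theta}{T}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:basic}, Proposition~\ref{prop:high} applies with $\mu=0$ and $B=C\norm{\theta_0}{L^\infty}$. With the corresponding $j_0$, put $n=J+j_0+2$. Then $a_{n-2}\le C2^{-\alpha n}$. Bernstein's inequality and Lemma~\ref{lem:stress} show that the effective force is bounded:
\[
\norm{F_n}{T}\le C+C2^n\norm{r_n}{T}\le C+C2^{(\gamma-\alpha)n}\le C .
\]
Since $\norm{r_n}{L^1}\le C\norm{u}{L^2}^2\le C$, Bernstein's inequality also gives $\norm{F_n}{L^2}\le C4^n$. By interpolation, $\norm{F_n}{L^m}\le C2^{\frac{4n}m}$ on $[0,T]$. As $n-J$ is a fixed number, Proposition~\ref{prop:low} yields
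\[
\sup_{0\le t\le T}\norm{\omega_n(t)}{L^m}\le C2^{(\kappa+\frac4m)J}.
\]
Suppose that $J\ge1$. By the minimality of $J$, the inequality in \eqref{eq:J} fails at $j=J-1$. Using $u_{J-1}=S_{J-1}u_n$, Bernstein's inequality and \eqref{eq:BS}, we find
\[
2^{\gamma(J-1)}<\norm{\nabla u_{J-1}}{T}\le C2^{\frac{2J}m}\sup_{0\le t\le T}\norm{\omega_n(t)}{L^m}\le C2^{(\kappa+\frac6m)J}.
\]
By \eqref{eq:parameters}, this forces $J\le C$.

For \eqref{eq:gain}, apply Proposition~\ref{prop:high} with the given $\mu$ to the indices $j\ge J+j_0$. The remaining indices are bounded by a constant, and for them $\norm{\Delta_ju}{T}\le C2^j\sup_{t\le T}\norm{u(t)}{L^2}\le C$.
\end{proof}

\vskip .3in
\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

The thermal diffusion enters through the following lemma, which is proved in Appendix~\ref{app:holder}.

\begin{lemma}[Propagation of H\"older continuity]\label{lem:holder}
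There is a constant $c_*>0$, depending only on $\beta$, with the following property. Let $0<\mu\le\frac12$ and $\ell>0$, and suppose that
\begin{equation}\label{eq:drift}
\mu|u(x,t)-u(y,t)|\le c_*|x-y|^{1-\beta}\qquad\text{for }|x-y|\le\ell,\quad0\le t\le T .
\end{equation}
Then
\[
\sup_{0\le t\le T}[\theta(t)]_\mu\le\max\big\{[\theta_0]_\mu,\ 2\ell^{-\mu}\norm{\theta_0}{L^\infty}\big\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the bounds below are uniform in $t<T^*$.

\smallskip\noindent\emph{Step 1.}
By \eqref{eq:basic} and \eqref{eq:gain} with $\mu=0$, we have $[u(t)]_\alpha\le A_1$ for some constant $A_1$. Choose $0<\eta<1-\alpha$ with $\eta A_1\le c_*$; note that $\eta<\frac12$. Since $\alpha\ge1-\beta$, condition \eqref{eq:drift} holds with $\mu=\eta$ and $\ell=1$. Hence $[\theta(t)]_\eta\le C$.

\smallskip\noindent\emph{Step 2.}
Since $\eta<1-\alpha<s-1-\alpha$, we may use \eqref{eq:gain} with $\mu=\eta$. It gives $[u(t)]_{\alpha+\eta}\le A_2$ for some constant $A_2$. Choose $0<\ell\le1$ with $A_2\ell^\eta\le c_*$. Then \eqref{eq:drift} holds with $\mu=\frac12$, and so $[\theta(t)]_{\frac12}\le C$.

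\smallskip\noindent\emph{Step 3.}
Use \eqref{eq:gain} with $\mu=\min\{\frac12,\,s-1-\alpha\}$. Because $\alpha>\frac12$ and $s>2$, we have $\alpha+\mu>1$. Therefore $\norm{\nabla u(t)}{L^\infty}\le C$, which is \eqref{eq:goal}.

\smallskip
It follows that $T^*=\infty$. Uniqueness and the stated regularity on each interval $[0,T]$ are part of the local theory.
\end{proof}

\begin{remark}[The endpoint $(\alpha,\beta)=(1,0)$]\label{rem:endpoint}
Sections~\ref{sec:prelim}--\ref{sec:low} remain valid in this case. Indeed, they use the temperature equation only through the local theory and the basic bounds. They apply \eqref{eq:kernel} only to smooth functions, for which it holds at $\sigma=1$ as a principal value. Now \eqref{eq:gain} with $\mu=0$ shows that $u$ is log-Lipschitz, uniformly for $t<T^*$. Its flow and inverse flow are then uniformly H\"older continuous at distances at most one \cite[Chapter 8]{MB}. The temperature is transported by this flow, up to a factor $e^{-t}$ if $\Lambda^0$ is read as the identity. Thus $[\theta(t)]_\mu\le C$ for some $0<\mu\le s-2$, and \eqref{eq:gain} gives \eqref{eq:goal}.
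\end{remark}

\vskip .3in
\appendix
\section{The proof of the H\"older propagation lemma (Lemma \ref{lem:holder})}\label{app:holder}

\begin{proof}
On $[0,T]$ the function $\theta$ is uniformly Lipschitz and decays uniformly at spatial infinity. Hence the quotient
\[
Q(x,y,t)=\frac{\theta(x,t)-\theta(y,t)}{|x-y|^\mu},
\]
extended by zero to $x=y$, is continuous and tends to zero as $|x|+|y|\to\infty$. It therefore attains its maximum $M=\sup_{t\le T}[\theta(t)]_\mu$ at some point $(x,y,t)$.

Suppose that $M$ exceeds the claimed bound. Then $t>0$, and $h=x-y$ satisfies $0<|h|<\ell$ by \eqref{eq:basic}. We work at this time $t$. The function $f(z)=\theta(z+h)-\theta(z)$ attains its maximum at $z=y$, where $f(y)=M|h|^\mu>0$.

\medskip\noindent\emph{Upper bound for $\Lambda^\beta f(y)$.}
The first-order conditions at the maximum of $Q$ are
\[
\nabla\theta(x)=\nabla\theta(y)=\mu f(y)\frac h{|h|^2},\qquad \partial_t\theta(x)-\partial_t\theta(y)\ge0 .
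\]
Subtracting the temperature equation at $y$ from that at $x$, and using \eqref{eq:drift}, we get
\begin{equation}\label{eq:A1}
\Lambda^\beta f(y)\le\mu\frac{|u(x)-u(y)|}{|h|}f(y)\le c_*|h|^{-\beta}f(y).
\end{equation}

\noindent\emph{Lower bound for $\Lambda^\beta f(y)$.}
Let $L=1+\int|\nabla\phi(z)|(1+|z|)\,dz$, which does not depend on $\mu$. Since $\nabla\phi_j$ has mean zero,
\[
\norm{\nabla S_j\theta}{L^\infty}\le M\int|\nabla\phi_j(z)|\,|z|^\mu\,dz\le L2^{(1-\mu)j}M .
\]
It follows that
\[
|S_jf(y)|\le|h|\,\norm{\nabla S_j\theta}{L^\infty}\le L(2^j|h|)^{1-\mu}f(y).
\]
Choose $j\in\ZZ$ with $\frac1{8L^2}<2^j|h|\le\frac1{4L^2}$. As $\mu\le\frac12$, we obtain $|S_jf(y)|\le\frac12f(y)$. Lemma~\ref{lem:pointwise} now gives
\begin{equation}\label{eq:A2}
\Lambda^\beta f(y)\ge c\,|h|^{-\beta}f(y),
\end{equation}
where $c>0$ depends only on $\beta$ and the fixed cutoff $\chi$. With $c_*=\frac c2$, the inequalities \eqref{eq:A1} and \eqref{eq:A2} contradict each other.
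\end{proof}

\vskip .3in
\begin{thebibliography}{00}\frenchspacing

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin, R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren Math. Wiss., vol.~343, Springer, Heidelberg, 2011.

\bibitem{Chae}
D. Chae,
\emph{Global regularity for the 2D Boussinesq equations with partial viscosity terms},
Adv. Math. \textbf{203} (2006), 497--513.

\bibitem{ChaeNam}
D. Chae, H. Nam,
\emph{Local existence and blow-up criterion for the Boussinesq equations},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{127} (1997), 935--946.

\bibitem{CS}
A. Cheskidov, R. Shvydkoy,
\emph{A unified approach to regularity problems for the 3D Navier--Stokes and Euler equations: the use of Kolmogorov's dissipation range},
J. Math. Fluid Mech. \textbf{16} (2014), 263--273.

\bibitem{CET}
P. Constantin, W. E, E. S. Titi,
\emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation},
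Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CTV}
P. Constantin, A. Tarfulea, V. Vicol,
\emph{Long time dynamics of forced critical SQG},
Comm. Math. Phys. \textbf{335} (2015), 93--141.

\bibitem{CV}
P. Constantin, V. Vicol,
\emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications},
Geom. Funct. Anal. \textbf{22} (2012), 1289--1321.

\bibitem{CW}
P. Constantin, J. Wu,
\emph{Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 1103--1110.

\bibitem{CC}
A. C\'ordoba, D. C\'ordoba,
\emph{A maximum principle applied to quasi-geostrophic equations},
Comm. Math. Phys. \textbf{249} (2004), 511--528.

\bibitem{Dai}
M. Dai,
\emph{Regularity criterion and energy conservation for the supercritical quasi-geostrophic equation},
arXiv:1505.02293, 2015.

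\bibitem{HS}
F. Hadadifard, A. Stefanov,
\emph{On the global regularity of the 2D critical Boussinesq system with $\alpha>2/3$},
arXiv:1610.05125, 2016.

\bibitem{HKRNS}
T. Hmidi, S. Keraani, F. Rousset,
\emph{Global well-posedness for a Boussinesq--Navier--Stokes system with critical dissipation},
J. Differential Equations \textbf{249} (2010), 2147--2174.

\bibitem{HKREuler}
T. Hmidi, S. Keraani, F. Rousset,
\emph{Global well-posedness for Euler--Boussinesq system with critical dissipation},
Comm. Partial Differential Equations \textbf{36} (2011), 420--445.

\bibitem{HL}
T. Hou, C. Li,
\emph{Global well-posedness of the viscous Boussinesq equations},
Discrete Contin. Dyn. Syst. \textbf{12} (2005), 1--12.

\bibitem{JMWZ}
Q. Jiu, C. Miao, J. Wu, Z. Zhang,
\emph{The 2D incompressible Boussinesq equations with general critical dissipation},
SIAM J. Math. Anal. \textbf{46} (2014), 3426--3454.

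\bibitem{Ju}
N. Ju,
\emph{The maximum principle and the global attractor for the dissipative 2D quasi-geostrophic equations},
Comm. Math. Phys. \textbf{255} (2005), 161--181.

\bibitem{KP}
T. Kato, G. Ponce,
\emph{Commutator estimates and the Euler and Navier--Stokes equations},
Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{KNV}
A. Kiselev, F. Nazarov, A. Volberg,
\emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation},
Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{LWXY}
Q. Li, J. Wu, X. Xu, Z. Ye,
\emph{Global regularity of the two-dimensional fractional Boussinesq equations with critical dissipation},
preprint, arXiv:2611.08765, 2026.

\bibitem{MB}
A. J. Majda, A. L. Bertozzi,
\emph{Vorticity and Incompressible Flow},
Cambridge University Press, Cambridge, 2002.

\bibitem{MX}
C. Miao, L. Xue,
\emph{On the global well-posedness of a class of Boussinesq--Navier--Stokes systems},
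NoDEA Nonlinear Differential Equations Appl. \textbf{18} (2011), 707--735.

\bibitem{Pedlosky}
J. Pedlosky,
\emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, New York, 1987.

\bibitem{Sil1}
L. Silvestre,
\emph{H\"older estimates for advection fractional-diffusion equations},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 843--855.

\bibitem{Sil2}
L. Silvestre,
\emph{On the differentiability of the solution to an equation with drift and fractional diffusion},
Indiana Univ. Math. J. \textbf{61} (2012), 557--584.

\bibitem{SW}
A. Stefanov, J. Wu,
\emph{A global regularity result for the 2D Boussinesq equations with critical dissipation},
J. Anal. Math. \textbf{137} (2019), 269--290.

\bibitem{SWXY}
A. Stefanov, J. Wu, X. Xu, Z. Ye,
\emph{Global regularity results of the 2D fractional Boussinesq equations},
Math. Ann. \textbf{391} (2025), 5965--6012.

\bibitem{SWXY2026}
A. Stefanov, J. Wu, X. Xu, Z. Ye,
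\emph{Global regularity of the 2D fractional Boussinesq equations with subcritical dissipation},
preprint, arXiv:2606.03680, 2026.

\bibitem{WZ}
H. Wang, Z. Zhang,
\emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation},
Comm. Math. Phys. \textbf{301} (2011), 105--129.

\bibitem{WXXY}
J. Wu, X. Xu, L. Xue, Z. Ye,
\emph{Regularity results for the 2D Boussinesq equations with critical or supercritical dissipation},
Commun. Math. Sci. \textbf{14} (2016), 1963--1997.

\bibitem{Zaya}
K. Zaya,
\emph{Regularity criterion for the three-dimensional Boussinesq equations},
arXiv:1509.07434, 2015.

\end{thebibliography}
\end{document}
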